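# A short proof of unique ergodicity for the automorphism group of the semigeneric digraph

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Jahel's theorem that the automorphism group of the semigeneric directed graph is uniquely ergodic. Uniqueness follows from one application of homogeneity and one variance bound. We assume neither the amenability of the group nor the computation of its universal minimal flow; both come out of the proof.

## 1. Introduction

Let $\mathcal S$ be the class of finite digraphs, without loops or 2-cycles, such that:

- non-adjacency is an equivalence relation, whose classes are called *columns*;
- (*parity*) if $x_1\ne x_2$ lie in one column and $y_1\neq y_2$ in another, the number of edges directed from $\{x_1,x_2\}$ to $\{y_1,y_2\}$ is even.

The *semigeneric digraph* $\mathbb S$ is the Fraïssé limit of $\mathcal S$ [Ch]. It is homogeneous: isomorphisms between finite induced subgraphs extend to automorphisms. Among countable digraphs whose finite induced subgraphs lie in $\mathcal S$, it is characterized by the *extension property*: if $A\subset\mathbb S$ is finite and $B\in\mathcal S$ extends $A$, then $B$ embeds in $\mathbb S$ over $A$.

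Let $G=\operatorname{Aut}(\mathbb S)$, with the topology of pointwise convergence. A *flow* is a continuous action on a nonempty compact Hausdorff space. It is *minimal* if every orbit is dense. All measures are Borel probability measures.

**Theorem (Jahel [J]).** *Every minimal $G$-flow has exactly one invariant measure.*

### Previous work

Glasner and Weiss [GW] proved unique ergodicity of $S_\infty$, and Angel, Kechris and Lyons [AKL] proved it for many other automorphism groups. Jasiński, Laflamme, Nguyen Van Thé and Woodrow [JLNW] computed the universal minimal flow of $G$. Pawliuk and Sokić [PS] proved that $G$ is amenable (see also [HJKS]) and left unique ergodicity open.

Jahel settled the question, and his is the only proof I know of. The later general theorem of Jahel and Tsankov [JT] on random orders assumes weak elimination of imaginaries, which fails for $\mathbb S$.

Jahel's proof takes [JLNW] and [PS] as inputs and has three stages:

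- The law of the data between columns is found by permuting columns and then changing one pair of columns at a time.
- The joint law of the orders inside columns is found by induction and an ergodicity argument.
- A second ergodicity argument shows that these two kinds of data are independent.

### What is new

The theorem is unchanged. Its proof is simplified in three ways.

1. The first stage becomes one observation: the data between columns is determined by a transitive tournament with one vertex in each column, and any two such tournaments are isomorphic.
2. The other two stages become one variance bound inside a single column. We use no ergodic measures, extreme points, approximation of Borel sets, or Neumann's lemma.
3. The inputs [JLNW] and [PS] are removed. The Ramsey property we need follows in one paragraph from that of ordered graphs, and the expansion property is not needed.

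Sections 2 and 3 replace the argument of [J]. Section 4 proves what [J] quotes. Beyond textbook facts, we use only the Ramsey theorem for ordered graphs and the Kechris–Pestov–Todorčević fixed point theorem, both stated in Section 4.

**Borrowed ideas.** The expansion below is that of [JLNW], written with labels like the valuation functions of [HJKS]. Transversals with prescribed edges, and the independence of the orders on disjoint tuples, are also used in [J]. The Ramsey transfer in Lemma 3 is a pre-adjunction in the sense of Mašulović [M]. Proposition 4 and the final lifting of measures are standard arguments from [KPT, NVT] and [AKL].

## 2. Frames and charts

Let $\mathcal P$ be a set of columns of $\mathbb S$, or of a member of $\mathcal S$. A *frame* on $\mathcal P$ is a linear order on $\mathcal P$ together with *labels* $r(x,Q)\in\mathbb F_2$, for $x\in P$ and distinct $P,Q\in\mathcal P$, such that

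$$x\to y\iff r(x,Q)=r(y,P)\qquad\text{whenever } P<Q,\ x\in P,\ y\in Q. \tag{1}$$

Put $e(x,y)=0$ if $x\to y$, and $e(x,y)=1$ if $y\to x$. Then (1) reads $r(x,Q)+r(y,P)=e(x,y)$. We note two facts.

**(F1)** *For each pair $P<Q$, the system (1) has exactly two solutions, and they differ in every label.*

Indeed, one label determines all the others, and flipping all labels preserves (1). A solution exists because, for fixed $p\in P$ and $q\in Q$, parity gives $e(x,y)=e(x,q)+\big(e(p,y)+e(p,q)\big)$.

**(F2)** *Arbitrary labels on disjoint nonempty finite sets $P_1<\dots<P_n$ define, through (1), a member of $\mathcal S$ with these columns.*

Parity holds because each label involved occurs twice in $\sum_{i,j\in\{1,2\}}e(x_i,y_j)$.

A *chart* on a digraph is a frame on all its columns together with a linear order inside each column. Charts restrict to induced subgraphs. Let $X$ be the space of charts on $\mathbb S$. It is the inverse limit of the finite sets of charts on finite subsets of $\mathbb S$, and hence a metrizable $G$-flow. If $c$ is a chart on a finite set, or a frame on finitely many columns, write $[c]\subseteq X$ for the set of charts that induce $c$.

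By (F1), a uniformly random chart on $B\in\mathcal S$ is obtained by independent uniform choices: an order of the columns, one of the two solutions for each pair of columns, and an order inside each column. This description is preserved by restriction to $A\subseteq B$. So every chart on $A$ extends to $B$, and the uniform distributions are consistent. They define a $G$-invariant measure $\mu_0$ on $X$ with full support.

**Lemma 1.** *Let $\varphi$ and $\varphi'$ be frames on columns $P_1<\dots<P_n$ and $P'_1<\dots<P'_n$ of $\mathbb S$, with labels $r$ and $r'$.*

*(a) For each $i$, every vector in $\mathbb F_2^{n-1}$ equals $(r(x,P_j))_{j\ne i}$ for infinitely many $x\in P_i$.*

*(b) Let $A\subset P_1\cup\dots\cup P_n$ be finite and meet every $P_i$. Let $f:A\to\mathbb S$ be an injection such that $f(x)\in P'_i$ and $r'(f(x),P'_j)=r(x,P_j)$ whenever $x\in A\cap P_i$ and $j\neq i$. Then $f$ extends to some $g\in G$ with $g\varphi=\varphi'$.*

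*Proof.* (a) Let $T$ consist of one vertex from each $P_j$. Using (F2), add to the $i$-th column of $T$ any finite number of new vertices with the desired labels. Embed the result in $\mathbb S$ over $T$. The new vertices land in $P_i$, and by (1) their edges to $T$ force the desired labels.

(b) By (1), $f$ is an embedding of digraphs, so it extends to some $g\in G$. The frames $g\varphi$ and $\varphi'$ have the same order and share a label for each pair of columns. By (F1) they are equal. ∎

## 3. Uniqueness on the space of charts

**Proposition 2.** *The only $G$-invariant measure on $X$ is $\mu_0$.*

*Proof.* Let $\mu$ be invariant. Let $A\subset\mathbb S$ be finite and nonempty, and let $\mathcal P$ be the set of columns meeting $A$. By (F1), a chart on $A$ amounts to a frame on $\mathcal P$ and an order on each $A\cap P$, for $P\in\mathcal P$. It suffices to show that all charts on $A$ are equally likely.

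**Step 1: all frames on $\mathcal P$ are equally likely.** Let $\varphi,\varphi'$ be two such frames. By Lemma 1(a), the $i$-th column of $\varphi$ contains a vertex $x_i$ all of whose $\varphi$-labels are $0$. (Thus $x_i\to x_j$ for $i<j$.) Choose $x_i'$ in the same way for $\varphi'$. By Lemma 1(b), the map $x_i\mapsto x'_i$ extends to $g\in G$ with $g\varphi=\varphi'$. Hence $\mu[\varphi]=\mu[\varphi']$.

**Step 2: reordering one column does not change the probability of a chart.** Let $c$ be a chart on $A$ with frame $\varphi$, and let $P\in\mathcal P$. Write $[c]=V\cap W$, where

- $V$ is the event that $A\cap P$ is ordered as in $c$;
- $W$ is the event that the frame on $\mathcal P$ is $\varphi$ and the other columns of $A$ are ordered as in $c$.

Fix $N\geq1$. By Lemma 1(a), there are $N$ injections $A\cap P\to P$ that preserve $\varphi$-labels and have pairwise disjoint images. Extend each by the identity on $A\setminus P$. By Lemma 1(b), they extend further to $g_1,\dots,g_N\in G$ fixing $\varphi$. Thus $g_tW=W$, and so

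$$\mu(g_tV\cap W)=\mu[c]\qquad(1\le t\le N).$$

A finite subset of $P$ has no edges, so each of its permutations extends to an element of $G$. Its order is therefore uniformly distributed under $\mu$. A uniform order induces independent uniform orders on disjoint subsets. Hence the events $g_tV$ are independent, each of probability $p=1/|A\cap P|!$. By Cauchy–Schwarz,

$$\big|\mu[c]-p\,\mu(W)\big|=\left|\int_W\Big(\frac1N\sum_{t=1}^N\mathbf 1_{g_tV}-p\Big)\,d\mu\right|\le\sqrt{\frac{p(1-p)}{N}}.$$

Letting $N\to\infty$ gives $\mu[c]=p\,\mu(W)$. The right side does not depend on how $c$ orders $A\cap P$, which proves Step 2.

By Step 2, charts on $A$ with the same frame are equally likely. Each frame belongs to the same number of charts on $A$, so Step 1 finishes the proof. ∎

The flow $X$ is the flow of [JLNW], as described in [J, §2], in different notation. For $x\in P$, $y\in Q$ and $P<Q$, the relations $R(x,y)$ and $R(y,x)$ of [J] correspond to $r(x,Q)=1$ and $r(y,P)=0$ respectively. A reader who accepts the inputs of [J] can therefore stop here.

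## 4. From charts to all minimal flows

A class of finite linearly ordered structures is *Ramsey* if, for all $A,B$ in the class and $k\geq1$, some $C$ in the class has the following property. For every $k$-colouring of the embeddings $A\to C$, there is an embedding $v:B\to C$ such that the maps $v\circ f$, for embeddings $f:A\to B$, all have the same colour.

We use two classical theorems.

- **[NR, AH]** The class of finite linearly ordered graphs is Ramsey.
- **[KPT, §4]** If a Fraïssé class of finite linearly ordered structures is Ramsey, then every flow of the automorphism group of its limit has a fixed point.

Write $\bar x$ for the column of $x$. Let $\mathcal S^*$ be the class of members of $\mathcal S$ equipped with a chart. We regard these as structures with three binary relations: the edges, the lexicographic order (first by column, then inside the column), and the relation "$\bar x\ne\bar y$ and $r(x,\bar y)=1$". By (F2), a member of $\mathcal S^*$ is specified by arbitrary columns, orders and labels.

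**Lemma 3.** *The class $\mathcal S^*$ is a Ramsey Fraïssé class, and its limit is $(\mathbb S,\omega)$ for some $\omega\in X$.*

*Proof.* The class is hereditary. To amalgamate $B$ and $C$ over $A=B\cap C$, possibly empty, merge a column of $B$ with a column of $C$ whenever they intersect. Amalgamate the orders of the columns, and the orders inside each merged column. A label $r(x,Q)$ is prescribed by both $B$ and $C$ only if $x\in A$ and $Q$ meets $A$, and then the two values agree. Set all unprescribed labels to $0$. Thus $\mathcal S^*$ is a Fraïssé class.

Every chart on an induced subgraph of a member of $\mathcal S$ extends to the whole digraph (Section 2). So the digraph underlying the limit of $\mathcal S^*$ has the extension property, and we may identify it with $\mathbb S$.

For the Ramsey property, we pass to ordered graphs and back.

- For $A\in\mathcal S^*$, let $\hat A$ be the ordered graph whose vertices are the vertices of $A$, in order, followed by the columns of $A$, in order. Its edges are the pairs $\{x,Q\}$ with $x\notin Q$ and $r(x,Q)=1$. An embedding $f:A\to B$ induces an embedding $\hat f:\hat A\to\hat B$.
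- For a finite ordered graph $D$, let $D^\flat\in\mathcal S^*$ be the set $D\times D$, ordered lexicographically, with columns $\{q\}\times D$. For $p\neq q$, the label of $(p,x)$ towards $\{q\}\times D$ is $1$ exactly when $x$ and $q$ are adjacent in $D$.

An embedding $u:\hat A\to D$ gives a map

$$u^\flat:A\to D^\flat,\qquad u^\flat(x)=(u(\bar x),u(x)).$$

This map preserves columns, orders and labels, so it is an embedding. Moreover $(v\circ\hat f)^\flat=v^\flat\circ f$ for all embeddings $f:A\to B$ and $v:\hat B\to D$.

Now let $D$ witness the Ramsey property for $\hat A,\hat B,k$, and let $\chi$ be a $k$-colouring of the embeddings $A\to D^\flat$. Colour each $u:\hat A\to D$ by $\chi(u^\flat)$. There is $v:\hat B\to D$ for which $\chi((v\circ\hat f)^\flat)=\chi(v^\flat\circ f)$ does not depend on $f$. So $D^\flat$ is a witness for $A,B,k$. ∎

**Proposition 4.** *For every $G$-flow $Y$ there is a continuous equivariant map $X\to Y$.*

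*Proof.* By Lemma 3 and [KPT], the group $H=\operatorname{Aut}(\mathbb S,\omega)$ fixes some $y\in Y$. So $\pi(g\omega)=gy$ defines an equivariant map on $G\omega$.

This orbit is dense in $X$. Indeed, any finite subset of $\mathbb S$, with any chart, embeds in $(\mathbb S,\omega)$, and the embedding extends to an element of $G$. It therefore suffices to show that $\pi$ is uniformly continuous, since it then extends to $X$.

Let $U$ be an entourage of $Y$. By compactness of $Y$, there is a finite $A\subset\mathbb S$ such that $(z,sz)\in U$ for all $z\in Y$ and all $s\in G$ fixing $A$ pointwise. Suppose that $g_1\omega$ and $g_2\omega$ agree on $A$. By homogeneity of $(\mathbb S,\omega)$, some $h\in H$ satisfies $hg_1^{-1}=g_2^{-1}$ on $A$. Then $s=g_2hg_1^{-1}$ fixes $A$ pointwise, and $sg_1y=g_2y$. Hence $(g_1y,g_2y)\in U$. ∎

**Proof of the Theorem.** Let $Y$ be a minimal flow, and take $\pi:X\to Y$ from Proposition 4. Then $\pi_*\mu_0$ is an invariant measure on $Y$. By minimality $\pi$ is onto, so $Y$ is metrizable.

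Let $\nu$ be any invariant measure on $Y$, and let $K$ be the set of measures on $X$ that project to $\nu$. Since $\pi$ is onto, $K$ is nonempty. It is also weak\* compact, convex and $G$-invariant, so it is a $G$-flow. Proposition 4 gives a continuous equivariant map $\kappa:X\to K$. The barycentre $\int\kappa\,d\mu_0$ belongs to $K$ and is invariant, so it equals $\mu_0$ by Proposition 2. Therefore $\nu=\pi_*\mu_0$. ∎

**Remark.** Proposition 4 and the measure $\mu_0$ show that $G$ is amenable, which recovers the result of [PS]. Any subflow of $X$ therefore carries an invariant measure. That measure must be $\mu_0$, which has full support, so $X$ is minimal. By Proposition 4 it is the universal minimal flow, which recovers the result of [JLNW].
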